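\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{deff}{Definition}[section]
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lema}[deff]{Lemma}
\newtheorem{cor}[deff]{Corollary}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{fact}[deff]{Fact}
\theoremstyle{definition}
\newtheorem{obs}[deff]{Remark}
\newtheorem{ejem}[deff]{Example}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cH}{\check{H}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\begin{center}\textbf{DEFINABLE HOMOTOPY WITHOUT O-MINIMALITY}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}\begin{footnotesize}\\
\textit{Mathematics Subject Classification}: 03C64, 14P10, 55Q05, 55P55.
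\end{footnotesize}\end{center}

\begin{quote}\begin{footnotesize}
ABSTRACT. In \cite{BO1} and \cite{BO2} the definable homotopy groups of a
polyhedron over an o-minimal field were shown to be the classical ones. Here
we remove the hypothesis of o-minimality. Over an arbitrary expansion of a
real closed field, the definable homotopy groups of a simply connected
polyhedron are the graded tensor product of its classical homotopy groups with
the definable homotopy groups of the circle. The first group of the circle is
a torsion-free ring and the higher ones are rational vector spaces. We deduce
a transfer principle: every two non-homotopic maps from a finite polyhedron to
a simply connected one remain definably non-homotopic if and only if certain
two-dimensional no-retraction theorems hold.
\end{footnotesize}\end{quote}

\section{Introduction}

Homotopy theory over a real closed field $R$ rests on the comparison theorems
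of H.~Delfs and M.~Knebusch \cite{DK}, by which the semialgebraic homotopy
groups of a polyhedron realized over $R$ are its classical homotopy groups.
E.~Baro and M.~Otero proved in \cite{BO1} that nothing changes if the maps are
allowed to be definable in an o-minimal expansion of $R$. In \cite{BO2} they
carried this result, together with the Hurewicz and Whitehead theorems, to
locally definable spaces. All these proofs depend on the triangulation of
definable sets.

Many of the structures studied in tame geometry are not o-minimal, for
instance most locally o-minimal fields, d-minimal fields and ultraproducts of
o-minimal fields. Their common framework is that of the definably complete
fields of C.~Miller \cite{Mi}, which also contains all the nonstandard models
of all the expansions of the real field. A good part of real analysis is known
in this generality (see \cite{AF}, \cite{FH} and \cite{Hi}), but we know of no
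earlier homotopy theory. Definable sets cannot be triangulated, and a path
cannot be cut into finitely many short pieces. Moreover, the comparison
theorem is false, because a loop may go round the circle once for each point
of an infinite discrete set.

We prove that, for simply connected polyhedra, the circle accounts for the
whole of this failure. Let $\cR$ be \emph{any} expansion of $R$ and put
$A_i=\pi_{i+1}(S^1)^{\cR}$. Our main result (Theorem \ref{main}) is a natural
isomorphism
$$\pi_n(K)^{\cR}\;\cong\;\bigoplus_{m=2}^{n}\pi_m(|K|)\otimes A_{n-m}$$
for every simply connected simplicial complex $K$, where the groups
$\pi_m(|K|)$ are the classical ones. The group $A=A_0$ is torsion-free and
$A_i$ is a $\Q$-vector space for $i\geq 1$. So, up to a rational summand, the
definable homotopy groups are obtained from the classical ones by extension of
scalars to $A$. The ring $A$ is generated by the ``sizes'' of the closed,
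bounded and discrete definable sets. In the o-minimal case $A=\Z$ and the
other $A_i$ vanish.

This gives a substitute for the Tarski--Seidenberg principle (Theorem
\ref{transfer}). Let $M_p$ be the mapping cylinder of the $p$-fold covering of
the circle, so that $M_2$ is the M\"obius band. If no $M_p$ retracts definably
onto its boundary, then non-homotopic maps from a finite polyhedron to a
finite simply connected one are never definably homotopic. If $M_p$ does
retract, all the $p$-primary torsion of the homotopy groups of simply
connected polyhedra dies. We also obtain an ordinary cohomology theory over
every definably complete field, and we show that the theories in whose models
the comparison theorem of \cite{BO1} holds unchanged are exactly those with
o-minimal open core. Two questions are not answered here. We do not know if
$A_i$ can be nonzero for $i\geq 1$, and we do not compute the homotopy groups
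of polyhedra which are not simply connected.

In place of triangulations we use the compact space $\beta U$ of maximal
filters of closed definable subsets of a closed and bounded definable set $U$.
The homotopy axiom for o-minimal sheaf cohomology is proved in \cite{EJP} by
means of the Vietoris--Begle theorem, the fibres of the projection of a
cylinder being acyclic. In our setting the fibres of
$\beta(U\times I)\to\beta U$ need not be acyclic, but we show that their
dimension is at most one. This is enough for simply connected targets, and it
yields a definable analogue of the theorem of A.~Calder and J.~Siegel
\cite{CS1}, \cite{CS2} on Stone--\v{C}ech compactifications. The way in which
we pass from local to global is the one used for fibrations by W.~Hurewicz and
A.~Dold (see \cite{Do}). The rationality of the higher $A_i$ comes from the
fact that the Steenrod operation of degree zero is the identity, which is also
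the key to M.~Mandell's work \cite{Ma}.

Section \ref{sprel} contains the definitions and the facts that we quote. The
dimension theorem is proved in Section \ref{sdim} and the main theorem in
Section \ref{shom}. Section \ref{sdeg} deals with the ring $A$ and with the
consequences of the main theorem, among them the Hurewicz and Whitehead
theorems. Examples and the relation with o-minimality are discussed in Section
\ref{sex}. One implication of the transfer principle needs $E_\infty$-algebras,
which are used nowhere else, and its proof is given in an appendix.

\section{Preliminaries on definably complete fields}\label{sprel}

Throughout, $\cR$ is an expansion of a real closed field $R$. Parameters are
allowed in definitions, and a \emph{definable map} is always continuous. We
write $I$ for the unit interval of $R$ and $J$ for that of $\mathbb{R}$.
Distances $d$ refer to the maximum norm $|\cdot|$. A \textbf{CBD set} is a
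closed and bounded definable subset of some $R^k$, and a \textbf{pseudo-finite}
set is a discrete CBD set.

Simplicial complexes are closed and their vertices are vectors of a standard
basis. We denote by $K(R)$ and $|K|$ the realizations of a complex $K$ over
$R$ and over $\mathbb{R}$. A definable map from a CBD set $U$ to $K(R)$ is a
definable map into the realization of a finite subcomplex. (For o-minimal
$\cR$ and locally finite $K$ these are the ld-maps of \cite{BO2}.) The set of
definable homotopy classes of such maps is $[U,K]^{\cR}$. As in \cite{BO1},
$\pi_n(K)^{\cR}$ is the group of definable homotopy classes of definable maps
$(I^n,\partial I^n)\to(K(R),v)$, where $v$ is a base vertex. Maps and
homotopies of finite polyhedra can be approximated by piecewise linear ones
with rational coefficients, and these make sense over $R$. This gives the
\textbf{comparison maps}
$$\rho:\pi_n(|K|)\to\pi_n(K)^{\cR},\qquad
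\rho:[|P|,|K|]\to[P(R),K]^{\cR}\quad(P\text{ finite}).$$

The structure $\cR$ is \textbf{definably complete} if every nonempty bounded
definable subset of $R$ has a supremum.

\begin{obs}\label{notdc}
If $\cR$ is not definably complete, a definable gap provides a definable map
$I\to\{0,1\}$ which fixes $0$ and $1$. Then any two definable maps are
definably homotopic relative to the set where they agree, and all the
definable homotopy groups vanish. Hence \emph{we assume from now on that $\cR$
is definably complete}, unless we say otherwise.
\end{obs}

\begin{fact}[{\cite{Mi}, see also \cite[\S1]{AF}}]\label{fcbd}
Let $U$ be a CBD set.\\
\emph{(1)} A definable map on $U$ is uniformly continuous and its image is
CBD.\\
\emph{(2)} If $U$ is covered by a monotone definable family of relatively open
sets, indexed by a subset of $R$, then one of them is $U$.
\end{fact}

We shall freely use the following consequences. Projections along a bounded
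factor send closed definable sets to closed sets. The distances between
distinct points of a pseudo-finite set have a positive lower bound. Distance
functions provide definable partitions of unity and closed definable
shrinkings for finite open definable coverings. The Tietze theorem holds, with
preservation of bounds, since a definable map $h:C\to[1,2]$ on a CBD set is
extended by $x\mapsto\min_{c\in C}h(c)|x-c|/d(x,C)$. Note also that monotone
definable functions, continuous or not, have one-sided limits.

For a CBD set $U$, let $\beta U$ be the set of maximal filters of the lattice
of closed definable subsets of $U$. For $C$ in this lattice we identify
$\beta C$ with $\{u\in\beta U:C\in u\}$, and we take these sets as a basis of
closed sets. The lattice is normal, as one sees with distance functions. Hence
we have the usual properties of Wallman spaces.

\begin{fact}[\cite{Wa}]\label{fwall}
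The space $\beta U$ is compact and Hausdorff, and the points of $U$ are dense
in it. The assignment $C\mapsto\beta C$ preserves finite unions and
intersections. Two disjoint closed subsets of $\beta U$ are contained in
$\beta C$ and $\beta C'$ for some disjoint $C$ and $C'$. If $N$ is a
neighbourhood of $u\in\beta U$, there are closed definable $C,D$ with
$U=C\cup D$, $u\notin\beta D$ and $\beta C\subset N$.
\end{fact}

A definable map $f:U\to V$ of CBD sets induces, functorially, a continuous map
$\beta f:u\mapsto\{C:f^{-1}(C)\in u\}$, and
$(\beta f)^{-1}(\beta C)=\beta(f^{-1}(C))$. The standard part map extends to
a continuous map $\st:\beta I\to J$, namely
$\st(u)=\inf\{q\in\Q:\{t\in I:t\leq q\}\in u\}$. In the same way, coordinate
by coordinate, we get $\st:\beta K(R)\to|K|$ for finite $K$. By density, $\st$
commutes with rational piecewise linear maps. If $f$ is a definable map on $U$
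whose norm is bounded by an integer, we put $\hat f=\st\circ\beta f$.

In the next fact $\dim$ is the covering dimension and $\cH^*$ is \v{C}ech
cohomology. Part (1) is Borsuk's homotopy extension theorem. Parts (2) and (3)
hold because $[Y,X]$ is the direct limit of the sets of homotopy classes of
maps from the nerves of the finite open coverings of $Y$ to $X$.

\begin{fact}[\cite{En}, \cite{MS}]\label{fcomp}
Let $Y$ be a compact Hausdorff space and let $X$ be a CW complex.\\
\emph{(1)} If $F:Y\to X$ is null-homotopic on a closed set $Y'$, then $F$ is
homotopic to a map which is constant on $Y'$. In particular, $F$ is
null-homotopic on a neighbourhood of $Y'$.\\
\emph{(2)} If $\dim Y\leq d$, a $(d+1)$-connected map $X\to X'$ of CW
complexes induces a bijection $[Y,X]\to[Y,X']$. In particular, if
$\dim Y\leq1$ and $X$ is simply connected, then $[Y,X]$ is a point.\\
\emph{(3)} $\cH^m(Y;G)=[Y,K(G,m)]$ for every abelian group $G$.\\
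\emph{(4)} $\dim Y\leq 1$ if and only if, given two pairs $(E_1,F_1)$,
$(E_2,F_2)$ of disjoint closed sets, there are disjoint closed sets $L_1,L_2$
such that $L_j$ separates $E_j$ from $F_j$.
\end{fact}

\begin{lema}\label{approx}
Let $C\subset U$ be CBD sets, $h:C\to K(R)$ a definable map and
$g:\beta U\to|K|$ a continuous extension of $\hat h$. Then $h$ has a definable
extension $f:U\to K(R)$ such that $\hat f$ is homotopic to $g$ relative to
$\beta C$.
\end{lema}

\begin{proof}
By compactness we may assume that $K$ is finite. Take a rational
$\varepsilon>0$ and a rational piecewise linear retraction $r$ onto $|K|$ whose
domain contains the $4\varepsilon$-neighbourhood of $|K|$. Cover $\beta U$ by
finitely many open sets $\beta U\setminus\beta D_j$, on each of which $g$ is
within $\varepsilon$ of a rational point $q_j$. Let $(\varphi_j)$ be a
definable partition of unity on $U$ with $\varphi_j=0$ on $D_j$, and let
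$f_0=\sum\varphi_jq_j$. Then $|\hat f_0-g|\leq\varepsilon$ on $U$, and so on
$\beta U$. Hence $|h-f_0|\leq2\varepsilon$ on $C$. Extend $h-f_0$ to $U$ with
the same bound and add it to $f_0$. We get an extension $f_1$ of $h$ with
$|\hat f_1-g|\leq3\varepsilon$. Now take $f=r\circ f_1$ and the homotopy
$r((1-s)g+s\hat f_1)$, $s\in J$.
\end{proof}

\begin{deff}
Let $X$ be a topological space. A \textbf{$\beta$-homotopy} between two
continuous maps $\beta U\to X$ is a continuous map $\beta(U\times I)\to X$
which restricts to them on the two ends. We denote by $\cS(X)$ the simplicial
set whose $n$-simplices are the continuous maps $\beta\Delta^n\to X$, where
$\Delta^n$ is the standard simplex over $R$. For pointed $X$ we put
$\Pi_n(X)=\pi_n(\cS(X))$.
\end{deff}

Let $P$ be a finite ordered complex. By Fact \ref{fwall}, $\beta P(R)$ is glued
from the spaces $\beta\sigma(R)$, $\sigma\in P$. Hence the simplicial maps
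$P\to\cS(X)$ are the continuous maps $\beta P(R)\to X$, and their simplicial
homotopies are the $\beta$-homotopies. A simplex retracts definably onto each
of its horns, so $\cS(X)$ is a Kan complex. Triangulating the cube, we see that
$\Pi_n(X)$ consists of the maps $(\beta I^n,\beta\partial I^n)\to(X,*)$ modulo
relative $\beta$-homotopy, with the law given by concatenation in any
coordinate.

An ordinary homotopy gives a $\beta$-homotopy by composition with the natural
map $\beta(U\times I)\to\beta U\times J$. Therefore $\Pi_n$ is a homotopy
functor. It clearly preserves finite products. By compactness, it also
preserves directed unions of CW subcomplexes.

\begin{prop}\label{model}
For every complex $K$ and every finite complex $P$, the assignment
$f\mapsto\hat f$ gives a bijection $[P(R),K]^{\cR}\to[P,\cS(|K|)]$ and
isomorphisms $\pi_n(K)^{\cR}\to\Pi_n(|K|)$. Under them, $\rho$ is induced by
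the map $\Sing|K|\to\cS(|K|)$, $\sigma\mapsto\sigma\circ\st$.
\end{prop}

\begin{proof}
Surjectivity follows from Lemma \ref{approx}. For injectivity, apply the same
lemma to a $\beta$-homotopy, relative to its ends and, in the second case, to
$\partial I^n\times I$. The last assertion holds because $\st$ commutes with
rational piecewise linear maps.
\end{proof}

\section{Dimension of the spaces $\beta U$}\label{sdim}

The two lemmas of this section take the place of cell decomposition. Both use
the following remark. If $g(t)$ is the minimum of some quantity over the
window $[t-\gamma,t+\gamma]$, then for $|t-t_0|\leq\gamma$ we have
\begin{equation}\label{window}
g(t)=\min\{g^-(t),g^+(t)\},
\end{equation}
where $g^-(t)$ is the minimum over $[t-\gamma,t_0]$ and $g^+(t)$ is the minimum
over $[t_0,t+\gamma]$. The functions $g^-$ and $g^+$ are monotone. The minimum
of the empty set is $+\infty$.

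\begin{lema}[Selection lemma]\label{select}
Let $U\subset R^k$ be CBD and let $O$ be a relatively open definable subset of
$U\times R^m$ which projects onto $U$. Then $U$ is a finite union of closed
definable sets, over each of which $O$ has a continuous definable section.
\end{lema}

\begin{proof}
We use induction on $k$, for all $m$ at once. The case $k=0$ is trivial. For a
given $k\geq 1$ it is enough to treat $m=1$. Indeed, projections of open sets
are open, so we can select one coordinate after another, refining the closed
covering each time. We may assume that $N=(U\times R)\setminus O$ is not
empty. We write the points of $R^k$ as $x=(y,t)$ with $t\in R$, and we let
$V\subset R^{k-1}$ be the projection of $U$.

For $r>0$ let $O_r$ be the set of $(x,c)\in U\times R$ with $|c|<1/r$ and
$d((x,c),N)>r$. By Fact \ref{fcbd}.(2) some $O_r$ projects onto $U$. Let $Z$ be
its closure and let $\gamma=r/3$. Then $Z$ is CBD, and every point of
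$U\times R$ within $2\gamma$ of $Z$ lies in $O$. Consider the CBD set
$$Z'=\{(y,t,c):(y,s,c)\in Z\text{ for some $s$ with }|s-t|\leq\gamma\}$$
and, for $x\in R^k$ and $\lambda>0$, put
$$g(x)=\min\{c:(x,c)\in Z'\},\qquad
g_\lambda(x)=\min\{c+\lambda|x-x'|:(x',c)\in Z'\}.$$
The function $g$ need not be continuous, but $g_\lambda(x)$ is continuous in
$(x,\lambda)$. It is nondecreasing in $\lambda$ and at most $g(x)$. If $g(x)$
is finite, then $g_\lambda(x)\to g(x)$ as $\lambda\to+\infty$. For, given
$\varepsilon>0$, the projection of $Z'\cap\{c\leq g(x)-\varepsilon\}$ is closed
and does not contain $x$.

\medskip
\noindent\textit{Claim. For each $y\in V$ there are $\lambda>0$ and $v\in R$
such that, for all $t$ in the fibre $U_y$,}
\begin{equation}\label{two}
(y,t,g_\lambda(y,t))\in O\quad\text{or}\quad(y,t,g_\lambda(y,t+v))\in O.
\end{equation}

Fix $y$ and omit it from the arguments of $g$ and $g_\lambda$. The function
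$g$ is finite and bounded on a neighbourhood of $T=U_y+[0,\gamma/2]$. Let
$W_\lambda$ be the interior of $\{t:g(t)<g_\lambda(t)+\gamma\}$. These sets
increase with $\lambda$. Let us check that the CBD set
$D=T\setminus\bigcup_\lambda W_\lambda$ is discrete. At $t_0\in T$ the function
$g$ has a right limit $\ell$, by \eqref{window}. Take $t_1>t_0$ such that
$|g-\ell|<\gamma/3$ on $(t_0,t_1)$. For $t\in(t_0,t_1)$ there is $\lambda$ with
$g_\lambda(t)>\ell-\gamma/2$. This inequality persists near $t$, and so
$t\in W_\lambda$. Thus $(t_0,t_1)$ misses $D$, and the same argument works on
the left of $t_0$.

Hence $D$ is pseudo-finite. Choose $v\in(0,\gamma/2]$ smaller than all the
distances between distinct points of $D$. If $t\in U_y$, then $t$ and $t+v$
lie in $T$ and they are not both in $D$. By Fact \ref{fcbd}.(2) there is a
single $\lambda$ with $U_y\subset W_\lambda\cup(W_\lambda-v)$. Now let
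$t\in U_y$ and let $t'\in\{t,t+v\}$ belong to $W_\lambda$. There is $s$ with
$(y,s,g(t'))\in Z$ and $|s-t'|\leq\gamma$. Since $|s-t|\leq 3\gamma/2$ and
$|g(t')-g_\lambda(t')|<\gamma$, the point $(y,t,g_\lambda(t'))$ is within
$2\gamma$ of $Z$. This proves the claim.

\medskip
Let $O^*$ be the set of $(y,\lambda,v)\in V\times R^2$ such that $\lambda>0$
and \eqref{two} holds for all $t\in U_y$. It is relatively open, because its
complement in $\{\lambda>0\}$ is the projection of a closed set along the
bounded variable $t$. By the claim and the induction hypothesis, $V$ is a
finite union of closed definable sets $V'$ over which $O^*$ has a continuous
definable section $(\lambda(y),v(y))$. By \eqref{two}, $U\cap(V'\times R)$ is
covered by two relatively open definable sets over which
$g_{\lambda(y)}(y,t)$ and $g_{\lambda(y)}(y,t+v(y))$, respectively, are
sections of $O$. It only remains to shrink this covering to a closed one.
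\end{proof}

\begin{lema}\label{thin}
Let $U$ be CBD, $f:U\times I\to R^2$ a definable map and $\varepsilon>0$. Then
there is a definable map $g:U\times I\to R^2$ with $|f-g|\leq\varepsilon$ such
that $g(\{x\}\times I)$ is nowhere dense for every $x\in U$.
\end{lema}

\begin{proof}
For $j=1,2$ put $g_j(x,t)=\min\{f_j(x,s):s\in I,\ |s-t|\leq\gamma\}$. By
uniform continuity, $g$ is continuous and $|f-g|\leq\varepsilon$ if $\gamma>0$
is small. Fix $x\in U$. By \eqref{window}, for each $t_0\in I$ the image of
$I\cap[t_0-\gamma,t_0+\gamma]$ under $g(x,-)$ is contained in the union of four
curves with monotone coordinates. After changing the signs of the coordinates
if necessary, such a curve is a chain for the product order of $R^2$. So it is
not dense in any box, and the above image is nowhere dense.

The set of $t\in I$ for which $g(\{x\}\times[0,t])$ is nowhere dense is a
definable initial segment containing $0$. If $t_0$ is its supremum, then by the
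above it contains $\min\{1,t_0+\gamma\}$. Hence it contains $1$.
\end{proof}

\begin{teo}\label{dimension}
Let $U$ be a CBD set.\\
\emph{(i)} Each fibre of the projection $\pr:\beta(U\times I)\to\beta U$ has
dimension at most one.\\
\emph{(ii)} The dimension of $\beta U$ is finite.
\end{teo}

\begin{proof}
(i) Let $Y_u$ be the fibre over $u$. We verify the condition of Fact
\ref{fcomp}.(4). Two given pairs of disjoint closed subsets of $Y_u$ can be
enlarged to pairs $(\beta E_j,\beta F_j)$, $j=1,2$, where $E_j$ and $F_j$ are
disjoint closed definable subsets of $U\times I$. Take definable maps
$f_j:U\times I\to I$ equal to $0$ on $E_j$ and to $1$ on $F_j$. Let $g$ be
given by Lemma \ref{thin} for $f=(f_1,f_2)$ and $\varepsilon=1/4$. The set
$$O=\{(x,c)\in U\times(\tfrac14,\tfrac34)^2:c\notin g(\{x\}\times I)\}$$
is relatively open and projects onto $U$. By Lemma \ref{select}, it has a
continuous definable section $(c_1(x),c_2(x))$ over a closed definable set $C$
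with $u\in\beta C$. Note that $Y_u\subset\beta(C\times I)$. Let $P_j$ and $Q_j$
be the subsets of $C\times I$ defined by $g_j(x,t)\leq c_j(x)$ and by
$g_j(x,t)\geq c_j(x)$. Then
$$P_j\cup Q_j=C\times I,\qquad P_j\cap F_j=Q_j\cap E_j=\emptyset,\qquad
P_1\cap Q_1\cap P_2\cap Q_2=\emptyset.$$
These relations are preserved by $\beta$. So the sets
$L_j=\beta P_j\cap\beta Q_j\cap Y_u$ are as required.

(ii) After rescaling, $U$ is a closed subset of a cube $I^k$. By induction on
$k$, it suffices to show that $\dim\beta V\leq d$ implies
$\dim\beta(V\times I)\leq2d+1$. Let $\mathcal{W}$ be a finite open covering of
$\beta(V\times I)$. By (i), each fibre $Y_u$ has a finite closed covering which
refines $\mathcal{W}$ and in which no three sets meet. Enlarge it to a family
$\mathcal{W}_u$ of open subsets of $\beta(V\times I)$ with the same two
properties. This family covers $\pr^{-1}(N_u)$ for some open neighbourhood
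$N_u$ of $u$. Take a finite open covering $\{N'_l\}$ of $\beta V$ of
multiplicity at most $d+1$, with $N'_l\subset N_{u(l)}$. The sets
$W\cap\pr^{-1}(N'_l)$, $W\in\mathcal{W}_{u(l)}$, form a refinement of
$\mathcal{W}$ of multiplicity at most $2d+2$.
\end{proof}

\section{Homotopy theory over definably complete fields}\label{shom}

\subsection{Homotopy sets}

\begin{teo}\label{invariance}
Let $U$ be a CBD set and let $X$ be a simply connected CW complex. Then any two
$\beta$-homotopic maps $\beta U\to X$ are homotopic.
\end{teo}

\begin{proof}
Let $F:\beta(U\times I)\to X$ be continuous. By Theorem \ref{dimension}.(i) and
Fact \ref{fcomp}, $F$ is null-homotopic on a neighbourhood of each fibre $Y_u$.
By compactness, this neighbourhood contains the preimage of a neighbourhood of
$u$. Hence Fact \ref{fwall} gives closed definable sets $C_j,D_j$,
$1\leq j\leq r$, such that $U=C_j\cup D_j$, $\bigcap_jD_j=\emptyset$ and $F$ is
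null-homotopic on each $\beta(C_j\times I)$. Let $(\varphi_j)$ be a definable
partition of unity with $\varphi_j=0$ on $D_j$. Consider the sections
$$\sigma_j:U\to U\times I,\qquad
\sigma_j(x)=(x,\varphi_1(x)+\cdots+\varphi_j(x)),\qquad 0\leq j\leq r.$$
The ends of $F$ are $F\circ\beta\sigma_0$ and $F\circ\beta\sigma_r$. By Fact
\ref{fcomp}.(1), $F$ is homotopic to a map $F_j$ which is constant on
$\beta(C_j\times I)$. The maps $\beta\sigma_{j-1}$ and $\beta\sigma_j$ agree on
$\beta D_j$, and both send $\beta C_j$ into $\beta(C_j\times I)$. Therefore
$$F\circ\beta\sigma_{j-1}\simeq F_j\circ\beta\sigma_{j-1}
=F_j\circ\beta\sigma_j\simeq F\circ\beta\sigma_j$$
for every $j$, and the result follows.
\end{proof}

\begin{cor}\label{sets}
If $U$ is CBD and $K$ is a simply connected complex, then $f\mapsto\hat f$ is a
bijection from $[U,K]^{\cR}$ onto the classical homotopy set $[\beta U,|K|]$.
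\end{cor}

\begin{proof}
The map is well defined by Theorem \ref{invariance}. It is bijective by Lemma
\ref{approx}, as in Proposition \ref{model}.
\end{proof}

We write $S^n$ for the sphere over $R$, in any of its usual semialgebraic
models.

\begin{cor}\label{spheres}
If $X$ is a simply connected CW complex, then $\Pi_0(X)$ and $\Pi_1(X)$ are
trivial and $\Pi_n(X)=[\beta S^n,X]$ for all $n\geq1$.
\end{cor}

\begin{proof}
The complex $\cS(X)$ is connected because $X$ is path connected. By Theorem
\ref{invariance}, the set of free homotopy classes of $n$-spheres in $\cS(X)$
is $[\beta S^n,X]$. Theorem \ref{dimension}.(i), with $U$ a point, gives
$\dim\beta I\leq1$. Hence $\dim\beta S^1\leq1$ by the sum theorem for closed
sets, and $[\beta S^1,X]$ is a point. So $\cS(X)$ is simply connected, and its
free and based homotopy classes coincide.
\end{proof}

\subsection{The fibration property}

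By a \emph{bundle} we mean a locally trivial map of compactly generated spaces.

\begin{teo}[The fibration property]\label{fibration}
Let $q:E\to B$ be a bundle with fibre $X$ over a simply connected CW complex.
Then $\cS(E)\to\cS(B)$ is a Kan fibration. In particular, there is an exact
sequence
$$\cdots\to\Pi_n(X)\to\Pi_n(E)\to\Pi_n(B)\stackrel{\partial}{\to}
\Pi_{n-1}(X)\to\cdots.$$
\end{teo}

\begin{proof}
The pair formed by a simplex and one of its horns is definably homeomorphic to
$(U\times I,U\times\{0\})$, where $U$ is a cube. Put $Y=\beta(U\times I)$ and
$Y_0=\beta(U\times\{0\})$, and let $r:Y\to Y_0$ be the projection. Given
$F:Y\to B$, we must extend to $Y$ a section $s$ of $F^*E$ over $Y_0$. The maps
$F\circ r$ and $F$ are $\beta$-homotopic, so they are homotopic by Theorem
\ref{invariance}. Since $Y$ is compact, there is an isomorphism of bundles
$\psi:r^*(F^*E|_{Y_0})\to F^*E$. After composing $\psi$ with
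$r^*(\psi|_{Y_0})^{-1}$ we may assume that it is the identity over $Y_0$. Then
$\psi\circ r^*s$ extends $s$.
\end{proof}

Put $A_i=\pi_{i+1}(S^1)^{\cR}$ for $i\geq0$, and $A_i=0$ for $i<0$. By
Proposition \ref{model}, an element $a\in A_i$ is represented by a map
$\beta I^{i+1}\to J/\partial J$. Let $X$ be a pointed space and $m\geq1$. An
element $\alpha\in\pi_m(X)$ is represented by a map on $J^m$ which factors
through $J^{m-1}\times(J/\partial J)$. We define
$\alpha\cdot a\in\Pi_{m+i}(X)$ as the class of the composite
$$\beta I^{m+i}\longrightarrow J^{m-1}\times\beta I^{i+1}
\xrightarrow{\ \id\times a\ }J^{m-1}\times(J/\partial J)
\stackrel{\alpha}{\longrightarrow}X.$$
This product is natural in $X$. It is additive in $a$, by concatenation in the
last coordinate. If $m\geq 2$ it is also additive in $\alpha$, by concatenation
in the first one. If $1\in A_0$ is the class of the standard loop, then
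$\alpha\cdot1=\alpha\circ\st$. Finally, for a bundle as in Theorem
\ref{fibration} and $\alpha\in\pi_m(B)$, $m\geq2$, we have
\begin{equation}\label{boundary}
\partial(\alpha\cdot a)=(\partial\alpha)\cdot a.
\end{equation}
Indeed, lift $\alpha$ to a map $J^m\to E$ which is constant on all the faces
except $t_1=0$, where it represents $\partial\alpha$. The composite above,
formed with this lift, is a lift of $\alpha\cdot a$ of the same kind.

We take as $K(G,m)$ the realization of the simplicial abelian group which
corresponds to the chain complex with $G$ in degree $m$. Surjections of
simplicial abelian groups and minimal Kan fibrations become bundles after
realization (see \cite{GZ}). Thus an exact sequence $0\to G_1\to G_0\to G\to0$
gives a bundle $K(G_0,m)\to K(G,m)$ with fibre $K(G_1,m)$. Also, there is a
bundle over $K(G,m+1)$ with fibre $K(G,m)$ and contractible total space. Let
$\iota_m$ be the generator of $\pi_m(K(\Z,m))$.

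\begin{lema}\label{KZ}
For $m\geq1$ and $n\geq 0$, the map $a\mapsto\iota_m\cdot a$ is an isomorphism
$A_{n-m}\to\Pi_n(K(\Z,m))$. In particular, $A_0$ is abelian.
\end{lema}

\begin{proof}
For $n=0$ both sides are trivial. For $m=1$ the lemma holds because $\iota_1$
is a homotopy equivalence from the circle to $K(\Z,1)$. The space $K(\Z,m+1)$
is simply connected, so Theorem \ref{fibration} gives bijections
$\partial:\Pi_{n+1}(K(\Z,m+1))\to\Pi_n(K(\Z,m))$. We conclude by
\eqref{boundary} and induction on $m$.
\end{proof}

\subsection{The cohomology of spheres}

In this subsection $p$ is a prime and cohomology has coefficients in $\Fp$. By
Theorem \ref{invariance} and Fact \ref{fcomp}.(3), definably homotopic maps
$U\to V$ of CBD sets induce the same map $\cH^d(\beta V)\to\cH^d(\beta U)$,
provided that $d\geq2$.

\begin{lema}\label{kunneth}
Let $L$ be a finite complex of dimension at most $N$ and let $U$ be CBD. The
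natural map $\beta(L(R)\times U)\to|L|\times\beta U$ induces an isomorphism on
$\cH^d$ for $d\geq N+2$.
\end{lema}

\begin{proof}
If $L$ is a simplex, we have an isomorphism for all $d\geq2$, since both groups
are identified with $\cH^d(\beta U)$ by the projections. Now we use induction
on $N$, the case $N=0$ being clear. If $\sigma$ is an $N$-simplex, the five
lemma shows that the corresponding map for the pair $(\sigma,\partial\sigma)$
is an isomorphism in degrees $\geq N+2$. By excision, the same holds for
$(L,L')$, where $L'$ is the $(N-1)$-skeleton. For $L'$ we have an isomorphism
in degrees $\geq N+1$. The five lemma for the sequence of $(L,L')$ ends the
proof.
\end{proof}

We need Steenrod's construction of the reduced powers. The cyclic group $C_p$
acts on $p$-th powers by permuting the factors.

\begin{fact}[{\cite[\S4.L]{Ha}}]\label{fsteen}
Let $X=K(\Fp,m)$, with fundamental class $\iota$, and let $N=m(p-1)$. Let
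$E\to L$ be a regular covering of finite complexes with group $C_p$, and let
$e_j\in H^j(|L|)$ be the pull-back of a generator of $H^j(BC_p)$. There is a
$C_p$-invariant map $\Gamma:|E|\times X^p\to K(\Fp,mp)$ such that\\
\emph{(1)} $\Gamma(e,x_1,\ldots,x_p)=*$ whenever some $x_i$ is the base point,
and\\
\emph{(2)} the map $(e,x)\mapsto\Gamma(e,x,\ldots,x)$ defines on $|L|\times X$
a class $\sum_{j=0}^Ne_j\times\theta_j$, where $\theta_j\in H^{mp-j}(X)$ and
$\theta_N$ is a nonzero multiple of $\iota$.
\end{fact}

\begin{prop}\label{vanish}
If $2\leq m<n$, then $\Pi_n(K(\Fp,m))=\cH^m(\beta S^n)=0$.
\end{prop}

\begin{proof}
The first equality is given by Corollary \ref{spheres}. We use the notation of
Fact \ref{fsteen} and the model $S^n=R^n\cup\{\infty\}$. Represent a given
class by a map $f:\beta S^n\to X$ which sends
$\beta(S^n\setminus(-1,1)^n)$ to the base point. Let $L$ be the $N$-skeleton of
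a triangulated lens space with group $C_p$ and dimension greater than $N$, and
let $E\to L$ be the induced covering. Then $e_N\neq0$.

The diagonal of $(\mathbb{R}^n)^p$ has codimension $n(p-1)>N$. Choose rational
points of $(\mathbb{R}^n)^p$ in general position, one for each orbit of
vertices of $E$, and extend equivariantly and linearly. The vertices of a
simplex lie in different orbits, so we get an equivariant map
$w=(w_1,\ldots,w_p):|E|\to(\mathbb{R}^n)^p$ which misses the diagonal. After
multiplying $w$ by an integer, we have $\max_{i,j}|w_i(e)-w_j(e)|\geq2$ for all
$e\in|E|$, and hence for all $e\in E(R)$. Consider the definable maps
$$\tau_i:E(R)\times S^n\times I\to S^n,\qquad\tau_i(e,z,s)=z+s\,w_i(e),$$
and let $\epsilon:\beta(E(R)\times S^n\times I)\to|E|$ be the standard part of
the first coordinate. The map
$$\Gamma\circ(\epsilon,f\circ\beta\tau_1,\ldots,f\circ\beta\tau_p)$$
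is invariant under $C_p$. So it descends, simplex by simplex of $L$, to a
$\beta$-homotopy $H:\beta(L(R)\times S^n\times I)\to K(\Fp,mp)$.

For all $e$ and $z$, one of the points $z+w_i(e)$ lies outside $(-1,1)^n$.
Since $\beta$ preserves finite closed coverings, $H$ is constant at the end
$s=1$, by Fact \ref{fsteen}.(1). At the end $s=0$ it represents the pull-back
to $\beta(L(R)\times S^n)$ of
$$\xi=\sum_{j=0}^Ne_j\times f^*\theta_j\in\cH^{mp}(|L|\times\beta S^n).$$
By Theorem \ref{invariance} this pull-back is zero. As $mp=N+m\geq N+2$, Lemma
\ref{kunneth} gives $\xi=0$. By the K\"unneth formula
$e_N\otimes f^*\theta_N=0$, and hence $f^*\iota=0$.
\end{proof}

\subsection{Homotopy groups}

We can now prove the main result. For a simply connected CW complex $X$, the
products $\alpha\cdot a$ define a natural homomorphism
$$\Phi_X:\bigoplus_{m=2}^n\pi_m(X)\otimes A_{n-m}\longrightarrow\Pi_n(X).$$

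\begin{teo}\label{main}
Let $\cR$ be an arbitrary expansion of a real closed field and let
$A_i=\pi_{i+1}(S^1)^{\cR}$.\\
\emph{(i)} $A_0$ is a torsion-free abelian group, and $A_i$ is a $\Q$-vector
space for $i\geq1$.\\
\emph{(ii)} For every simply connected simplicial complex $K$ and every
$n\geq1$ there is a natural isomorphism
$$\bigoplus_{m=2}^n\pi_m(|K|)\otimes A_{n-m}\longrightarrow\pi_n(K)^{\cR},$$
which sends $\alpha\otimes1$ to $\rho(\alpha)$ for $\alpha\in\pi_n(|K|)$.
\end{teo}

\begin{proof}
By Remark \ref{notdc} we may assume that $\cR$ is definably complete.

(i) Apply Theorem \ref{fibration} to the bundle $K(\Z,2)\to K(\Fp,2)$, whose
fibre is $K(p\Z,2)$. By Lemma \ref{KZ} we get exact sequences
$$\Pi_{i+3}(K(\Fp,2))\to A_i\stackrel{p}{\longrightarrow}A_i\to
\Pi_{i+2}(K(\Fp,2)).$$
By Proposition \ref{vanish}, multiplication by $p$ is injective on $A_i$ for
$i\geq0$ and surjective for $i\geq1$. This holds for every prime $p$.

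(ii) By Proposition \ref{model}, it suffices to prove that $\Phi_X$ is an
isomorphism for every simply connected CW complex $X$. By (i), all the groups
$A_i$ are flat. We divide the proof into three cases.

\textit{Case $X=K(G,m)$, $m\geq 2$.} For $G=\Z$ this is Lemma \ref{KZ}. Both
sides preserve finite products and directed unions, so the result holds for
free $G$. In general, take a free resolution $0\to G_1\to G_0\to G\to0$. In the
exact sequence of the bundle $K(G_0,m)\to K(G,m)$, the maps induced by the
inclusion of the fibre are the maps $G_1\otimes A_i\to G_0\otimes A_i$. They
are injective by flatness. Hence $\Pi_{m+i}(K(G,m))$ is their cokernel
$G\otimes A_i$.

\textit{Case of a Postnikov stage.} Realize the Postnikov tower of a minimal
Kan complex equivalent to $X$. We get bundles $X_r\to X_{r-1}$, $r\geq2$, of
simply connected CW complexes, where $X_1$ is a point and the fibres are
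equivalent to $K(\pi_r(X),r)$. By flatness, the classical exact sequence of
such a bundle remains exact after tensoring with each $A_i$. By naturality and
\eqref{boundary}, $\Phi$ maps the direct sum of these sequences to the sequence
of Theorem \ref{fibration}. By the five lemma and induction on $r$, every
$\Phi_{X_r}$ is an isomorphism.

\textit{General case.} Fix $n$. By Theorem \ref{dimension}.(ii) there is
$r\geq n$ with $r\geq\dim\beta S^n$. The map $X\to X_r$ is $(r+1)$-connected.
So it induces an isomorphism on the domain of $\Phi$. It also does so on
$\Pi_n$, by Corollary \ref{spheres} and Fact \ref{fcomp}.(2).
\end{proof}

For instance, $\pi_3(S^2)^{\cR}\cong A_0\oplus A_1$ and
$\pi_4(S^3)^{\cR}\cong A_0/2A_0\oplus A_1$.

\section{The ring of degrees and the transfer principle}\label{sdeg}

Put $A=A_0$. Composition of based definable maps $S^1\to S^1$ makes $A$ a ring
with unit $1$. One distributive law follows by concatenation. The other holds
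because the circle is a semialgebraic group, so that the sum in $A$ is also
given by the pointwise product. We call $A$ the \textbf{ring of degrees} of
$\cR$. By Theorem \ref{main}, the suspension $a\mapsto\id_{S^{n-1}}\wedge a$ is
an isomorphism
\begin{equation}\label{hopf}
A\cong\pi_n(S^n)^{\cR}\qquad(n\geq1),
\end{equation}
and it respects composition. This is the definable form of Hopf's degree
theorem. The next result shows that $A$ is a quotient of the Grothendieck ring
of the pseudo-finite sets. Rings of this kind were studied by H.~Schoutens
\cite{Sc} for the models of the common theory of o-minimal structures.

\begin{prop}\label{ring}
The ring $A$ is commutative. Each pseudo-finite set $D$ has a size $\#D\in A$,
which is invariant under definable bijections, additive and multiplicative, and
which is $1$ for a point. Every element of $A$ is a difference of two sizes.
\end{prop}

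\begin{proof}
We use \eqref{hopf} and the model $S^n=R^n\cup\{\infty\}$. A permutation of the
coordinates has class $\pm1$, so conjugation by it acts trivially. Hence
$a\wedge b=(a\wedge\id)\circ(\id\wedge b)=(\id\wedge b)\circ(a\wedge\id)$ has
class $ab=ba$.

Fix an increasing semialgebraic homeomorphism $\phi:(-1,1)\to R$. For a
pseudo-finite $D\subset R^n$ and a small $\delta>0$, let $c_D:S^n\to S^n$ send
$z+\delta x$, where $z\in D$ and $|x|<1$, to $(\phi(x_1),\ldots,\phi(x_n))$, and
send all the other points to $\infty$. Let $\#D$ be its class. A point has size
$1$, and $c_{D\times D'}=c_D\wedge c_{D'}$. If $f:D\to D'$ is a definable
bijection, move each point $(z,0)$ linearly to $(z,f(z))$ and then to
$(0,f(z))$. The distances between the moving points have a positive lower
bound, so $\#D=\#(D\times\{0\})=\#(\{0\}\times D')=\#D'$. Additivity is clear
for two sets separated by a coordinate hyperplane, and hence it holds in
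general.

Let $\gamma:I\to I/\partial I$ be a definable loop. On each maximal open
interval where $\gamma\neq*$, it is a function with values in $(0,1)$ whose
limits at the ends are $0$ or $1$. Deform it linearly to the affine function
with the same limits. For each $\varepsilon>0$, by uniform continuity, the
lengths of the intervals on which $\gamma$ leaves the
$\varepsilon$-neighbourhood of $*$ have a positive lower bound. So the
deformation is continuous. For the same reason, the midpoints of the intervals
on which the new loop increases, respectively decreases, form a pseudo-finite
set $D^+$, respectively $D^-$. Shrink these intervals to a common length,
suspend, and separate $D^+$ from $D^-$ along the new coordinate. We get
$[\gamma]=\#D^+-\#D^-$.
\end{proof}

For a prime $p$, consider the semialgebraic set
$$M_p=\{(tz,z^p):z\in R(\sqrt{-1}),\ z\bar z=1,\ t\in I\}.$$
Its \emph{boundary} is the circle $t=1$.

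\begin{teo}[Transfer principle]\label{transfer}
\emph{(i)} Let $n\geq2$. Brouwer's fixed point theorem holds for the definable
maps of the closed ball of $R^n$ if and only if $A\neq0$. In particular, it
holds in all dimensions if it holds in the plane.\\
\emph{(ii)} A prime $p$ is invertible in $A$ if and only if $M_p$ retracts
definably onto its boundary.\\
\emph{(iii)} If $A\neq0$ and $K$ is simply connected, the kernel of
$\rho:\pi_n(|K|)\to\pi_n(K)^{\cR}$ consists of the elements whose order is
finite and invertible in $A$.\\
\emph{(iv)} No $M_p$ retracts definably onto its boundary if and only if the
map $\rho:[|P|,|K|]\to[P(R),K]^{\cR}$ is injective for all finite complexes $P$
and all finite simply connected complexes $K$.
\end{teo}

\begin{proof}
Free and based definable homotopy classes of maps $S^k\to S^k$ coincide. For
$k=1$ this is because the circle is a group, and for $k\geq2$ it follows from
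Corollary \ref{spheres}.

(i) By the usual semialgebraic argument, Brouwer's theorem fails if and only if
the ball retracts definably onto $S^{n-1}$. This means that the identity of
$S^{n-1}$ is definably null-homotopic, that is, $1=0$ in $A$, by \eqref{hopf}.

(ii) A definable retraction amounts to a definable map $a:S^1\to S^1$ together
with a definable homotopy from $z\mapsto a(z^p)$ to the identity. So there is
one if and only if $1\in pA$.

(iii) Let $\Lambda\subset\Q$ be the ring generated by the inverses of the
primes which are invertible in $A$. Then $A$ is a torsion-free
$\Lambda$-algebra, and $pA\neq A$ for the remaining primes. Hence $A$ is
faithfully flat over $\Lambda$. So for every abelian group $G$ the maps
$G\to G\otimes A$ and $G\to G\otimes\Lambda$ have the same kernel. Now apply
Theorem \ref{main}.

(iv) If $p$ is invertible in $A$, take a finite simply connected $K$ with
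$\pi_2(|K|)=\Z/p$. Then $\pi_2(K)^{\cR}=0$, and $\rho$ is not injective for
$P$ a $2$-sphere. The other implication is proved in the Appendix.
\end{proof}

\begin{cor}[Hurewicz and Whitehead theorems]
\emph{(i)} If $K$ is $(n-1)$-connected and $n\geq2$, then $\pi_r(K)^{\cR}=0$
for $r<n$ and $\pi_n(K)^{\cR}\cong H_n(|K|;A)$.\\
\emph{(ii)} Suppose that $A\neq0$ and let $\Lambda$ be as in the above proof. A
simplicial map $f:K\to L$ of finite simply connected complexes is a definable
homotopy equivalence if and only if it induces an isomorphism on
$H_*(-;\Lambda)$.
\end{cor}

\begin{proof}
Part (i) follows from Theorem \ref{main} and the classical Hurewicz theorem. As
for (ii), by Serre's form of the Whitehead theorem the homological condition
says that $f$ is an isomorphism on $\pi_*\otimes\Lambda$. By Theorem \ref{main}
and faithful flatness, this holds if and only if $f$ is an isomorphism on
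$\pi_*(-)^{\cR}$. In that case $\cS(|K|)\to\cS(|L|)$ is a homotopy equivalence
of Kan complexes. Then $[P(R),K]^{\cR}\to[P(R),L]^{\cR}$ is bijective for every
finite $P$, by Proposition \ref{model}. Taking $P=L$ and $P=K$ we obtain a
definable homotopy inverse of $f$. Conversely, a definable homotopy equivalence
is an isomorphism on $\pi_*(-)^{\cR}$.
\end{proof}

\begin{cor}
For each prime $p$ there is a cohomology theory $h^*$ on the pairs of CBD sets
which satisfies the homotopy and exactness axioms, excision in the form
$h^*(U\cup V,V)\cong h^*(U,U\cap V)$, and the dimension axiom with coefficient
group $A/pA$.
\end{cor}

\begin{proof}
For $j\geq3$ put $h^j(U,C)=\cH^j(\beta U,\beta C;\Fp)$. Exactness and excision
are inherited from \v{C}ech cohomology. By Theorem \ref{invariance} and the
five lemma, the projection $(U,C)\times I\to(U,C)$ induces an isomorphism on
$h^j$, which gives the homotopy axiom. As usual, these three axioms provide
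isomorphisms $h^j(U,C)\cong h^{j+1}((U,C)\times(I,\partial I))$. So for any
$j\in\Z$ we may put $h^j(U,C)=h^{j+N}((U,C)\times(I^N,\partial I^N))$ with $N$
large. The value on a point is $\Pi_N(K(\Fp,j+N))$. By the proof of Theorem
\ref{main} this group is $\Fp\otimes A_{-j}$, which vanishes for $j\neq0$.
\end{proof}

\section{Examples and the relation with o-minimality}\label{sex}

\begin{ejem}
Let $\cR$ be an ultrapower of the real field equipped with all relations. The
continuous maps on a cube are coded by real numbers, so $\pi_n(K)^{\cR}$ is the
ultrapower of $\pi_n(|K|)$ for finite $K$. Hence $A$ is the ring ${}^*\Z$ of
hyperintegers and $A_i=0$ for $i\geq1$. Here Theorem \ref{main} reduces to the
equality ${}^*G=G\otimes{}^*\Z$ for finitely generated abelian groups $G$.
\end{ejem}

\begin{ejem}
Let $\cR$ be a proper elementary extension of the d-minimal structure
$(\mathbb{R},+,\cdot,2^{\Z})$. The absence of definable retractions is a
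first-order scheme, so no prime is invertible in $A$. If $b$ is infinite, then
$\#(2^{\Z}\cap[1,b])$ is not an integer, since over $\mathbb{R}$ no formula
defines a homotopy between loops of different degrees. So $\rho$ is injective
but not surjective on $\pi_n(S^n)$. By Theorem \ref{main}, the torsion subgroup
of $\pi_n(K)^{\cR}$ is still that of $\pi_n(|K|)$ tensored with $A$, for every
simply connected $K$.
\end{ejem}

The \emph{open core} of $\cR$ is the reduct generated by its open definable
sets.

\begin{fact}[{\cite[\S3]{Fo}}]\label{fcore}
The open core of a definably complete field is o-minimal if and only if every
closed and discrete definable subset of $R$ is finite.
\end{fact}

\begin{prop}
For a theory $T$ of definably complete fields the following are equivalent.\\
\emph{(i)} In every model of $T$, the map $\rho:\Z\to A$ is bijective.\\
\emph{(ii)} In every model of $T$, the map $\rho:[|P|,|K|]\to[P(R),K]^{\cR}$ is
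bijective for all finite complexes $P$ and $K$.\\
\emph{(iii)} Every model of $T$ has o-minimal open core.
\end{prop}

\begin{proof}
A definable map on a CBD set has a closed graph, so it is definable in the open
core. Hence (iii) implies (ii), by \cite{BO1}. Clearly (ii) implies (i).

Suppose that (i) holds and (iii) fails. By Fact \ref{fcore}, some
$|T|^+$-saturated model has an infinite pseudo-finite set $D\subset R$. For
$z\in D$, the sizes $\#D_{\leq z}$ are represented by a definable family of
loops $\gamma_z$. Given a formula $\psi$ and $k\in\Z$, consider the set of
$z\in D$ such that some instance of $\psi$ defines a homotopy from $\gamma_z$ to
the standard loop of degree $k$. These sets are definable over a fixed finite
set, and they cover $D$ because $\rho$ is surjective. By saturation, finitely
many of them cover $D$. But $\#D_{\leq z}=\rho(j)$ if $z$ is the $j$-th element
of $D$. This contradicts the injectivity of $\rho$.
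\end{proof}

\section{Appendix}

We complete the proof of Theorem \ref{transfer}.(iv). We work in the
$\infty$-category of $E_\infty$-algebras over $\Fp$, with cohomological grading
(see \cite{Lu}). Geometric realizations in it are computed on the underlying
complexes. An algebra $B$ without cohomology in positive degrees has a morphism
to the ring $H^0(B)$. For a simplicial set $Q$ we write $B^Q$ for the limit over
$Q$ of the constant diagram $B$. Thus, for a field $k$, $k^Q$ is the cochain
algebra of $Q$. For a topological space $Y$, let $C(Y)$ be the algebra of
derived global sections of the constant sheaf $\Fp$. It computes \v{C}ech
cohomology if $Y$ is compact and Hausdorff, and singular cohomology if $Y$ is a
CW complex.

\begin{fact}\label{fmandell}
Let $P$ be a finite ordered complex and let $X$ be a finite simply connected
CW complex. Let $f,g:P\to\Sing X$ be two maps.\\
\emph{(1) \cite[Main Theorem and Appendix A]{Ma}} Let $k$ be an algebraically
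closed field of characteristic $p$. If $f$ and $g$ induce homotopic morphisms
$k^{\Sing X}\to k^P$ of $E_\infty$-algebras over $k$, then they become homotopic
in the $p$-completion of $X$.\\
\emph{(2) \cite[\S3]{Su}} If $f$ and $g$ become homotopic in the
$p$-completion of $X$ for every prime $p$, then they are homotopic.
\end{fact}

Let $B$ be the geometric realization of the simplicial algebra
$[n]\mapsto C(\beta\Delta^n)$.

\begin{lema}\label{point}
If $p$ is not invertible in $A$, then there is a morphism from $B$ to an
algebraically closed field of characteristic $p$.
\end{lema}

\begin{proof}
Since $\Delta^n$ is definably connected, $\cH^0(\beta\Delta^n)=\Fp$. By Theorem
\ref{invariance}, $\cH^j(\beta\Delta^n)=0$ for $j\geq2$. Let $G$ be the
simplicial vector space given by $G_n=\cH^1(\beta\Delta^n)$. Then we have a
cofibre sequence of complexes $\Fp\to B\to|G|[-1]$. As $G_0=0$, we get
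$H^j(B)=0$ for $j>0$, and an exact sequence
$$\pi_2(G)\stackrel{\kappa}{\longrightarrow}\Fp\longrightarrow H^0(B).$$
It suffices to show that $\kappa=0$. For then $H^0(B)$ is a nonzero ring, and
we can take an algebraic closure of one of its residue fields.

An element of $\pi_2(G)$ is represented by a class $x\in\cH^1(\beta\Delta^2)$
which vanishes on the three edges. Use a functorial complex of cochains, such
as that of Alexander--Spanier. If $c$ is a cocycle for $x$ and $c=\delta b_i$ on
the $i$-th edge, then the differential of the total complex gives
$$\kappa(x)=\pm\sum_{i=0}^2(-1)^i\bigl(b_i(1)-b_i(0)\bigr).$$
The same sum computes, by Mayer--Vietoris, the restriction of $x$ to
$\beta\partial\Delta^2$. Namely, this restriction is $\pm\kappa(x)\st^*(e)$,
where $e$ is the generator of $H^1$ of the real circle. If $\kappa(x)\neq0$,
then $\st^*(e)$ extends to $\beta\Delta^2$, and so its coboundary vanishes in
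$$\cH^2(\beta\Delta^2,\beta\partial\Delta^2)=\cH^2(\beta S^2)
=\Pi_2(K(\Fp,2))\cong A/pA.$$
That coboundary is the pull-back by $\st$ of a generator of $H^2$ of the real
sphere, so it corresponds to $\pm1$. Hence $1\in pA$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{transfer}.(iv)]
Suppose that no prime is invertible in $A$, and put $X=|K|$. By Proposition
\ref{model}, we have to show that two maps $f,g:P\to\Sing X$ which become
homotopic in $\cS(X)$ are homotopic. Fix a prime $p$ and a morphism $B\to k$ as
in Lemma \ref{point}.

A continuous map $\beta\Delta^n\to X$ induces a morphism
$C(X)\to C(\beta\Delta^n)$, naturally in $[n]$. Passing to geometric
realizations we obtain a map from $\cS(X)$ to the space of morphisms
$C(X)\to B$. Equivalently, we obtain a morphism $C(X)\to B^{\cS(X)}$. This
construction is natural in the cosimplicial space $\beta\Delta^\bullet$. For the
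real simplices it gives the algebra $\Fp$ in place of $B$, and the usual
equivalence $C(X)\to\Fp^{\Sing X}$. By naturality with respect to $\st$, the
composite
$$C(X)\to B^{\cS(X)}\to k^{\cS(X)}\to k^{\Sing X}$$
is this equivalence followed by the extension of coefficients. Since $X$ is
finite, $k\otimes C(X)\simeq k^{\Sing X}$. So the restriction
$k^{\cS(X)}\to k^{\Sing X}$ has a right inverse as a morphism of
$E_\infty$-algebras over $k$. The maps $f$ and $g$ induce homotopic morphisms
$k^{\cS(X)}\to k^P$, and therefore homotopic morphisms $k^{\Sing X}\to k^P$. As
$p$ was arbitrary, Fact \ref{fmandell} shows that $f$ and $g$ are homotopic.
\end{proof}

\end{document}
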